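\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Entropy relations and optimal entropy bounds of Kerr-dS black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from a relation between the entropy and the radius of each horizon, we determine the optimal entropy bounds of all real horizons of the general Kerr-dS black hole, for every dimension $D\geq4$ and arbitrary rotation parameters. We find the exact joint range of the entropies of the event horizon and the cosmological horizon. Its upper boundary is the Schwarzschild-dS curve, and the area bound conjectured by Gibbons, Perry and Pope holds for the whole family. In odd dimensions there is no further restriction. In even dimensions the lower boundary is formed by extremal black holes in two explicit one-parameter families, which also give the minimal entropy of the cosmological horizon and the maximal entropy of the negative horizon. The extremal solution need not have equal spins: in six dimensions the minimum is one fifth of the dS entropy $S_{dS}$ and requires unequal spins. For the Cauchy horizon the optimal bound depends only on the parity of $D$. It is $(3-\sqrt3)S_{dS}/6$ in even dimensions and $2S_{dS}/9$ in odd dimensions.
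\end{abstract}

\section{Introduction}

The entropies of the different horizons of a black hole are tied together by simple relations, which are often read as hints about its microscopic structure. The best known is the mass-independent entropy product \cite{CGP,CR}. With a cosmological constant there are also the entropy sum \cite{WXM,DT} and, for Schwarzschild-dS, a relation between the two positive horizons alone \cite{Visser}. Xu, Wang and Meng \cite{XWM} turned these relations into bounds for the event, cosmological and negative horizons of the four dimensional Schwarzschild-dS black hole. In units of the dS entropy $S_{dS}=3\pi/\Lambda$, their result is
\begin{align}
\frac{S_E}{S_{dS}}\in\Big[0,\frac13\Big],\qquad \frac{S_C}{S_{dS}}\in\Big[\frac13,1\Big],\qquad \frac{S_N}{S_{dS}}\in\Big[1,\frac43\Big].
\label{old}
\end{align}
The method was later applied to the asymptotically flat Kerr family \cite{XWM2} and to static black holes in modified gravity \cite{LMXZ}.

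Less is known when rotation and a positive cosmological constant are both present. In four dimensions there are general upper bounds on the areas of black hole and cosmological horizons \cite{HSN,MKNI}, and the parameter space of Kerr-dS is well understood \cite{AA,MST}. For $D$ dimensions, Gibbons, Perry and Pope \cite{GPP} examined the bound $S_C\leq S_{dS}$ and the conjecture
\begin{align}
S_E\leq\Big(\frac{D-3}{D-1}\Big)^{(D-2)/2}S_{dS}.
\label{conj}
\end{align}
They verified Eq.~(\ref{conj}) for general Kerr-dS metrics in $D=4,6$, and for equal angular momenta in $D=5,7$ and in all even dimensions. Dolan et al.\ \cite{DKKMT} compared general Kerr-dS horizons with static ones at fixed thermodynamic volume. To our knowledge, the range of the horizon entropies for arbitrary spins and dimension has not been determined.

In this paper we determine that range. For every value of the ratio $S_E/S_C$ we find the exact interval of possible values of $S_C$, Eqs.~(\ref{oddrange}) and (\ref{evenrange}). Along the way we prove Eq.~(\ref{conj}) for all Kerr-dS black holes. We also obtain optimal bounds for the cosmological, negative and Cauchy horizons, Eqs.~(\ref{CN}) and (\ref{Cauchy}). Rotation violates both the lower bound on $S_C$ and the upper bound on $S_N$ in Eq.~(\ref{old}). The four dimensional constants that replace them are the entropies of the known ultracold solution, and the main new content lies in $D\geq5$. There the extremal problem has several spins, and its solution can break the symmetry between them.

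Section 2 derives the entropy relations, the upper bounds in all dimensions and the exact range in odd dimensions. Section 3 treats even dimensions, including the negative horizon. Section 4 deals with the Cauchy horizon, and Section 5 collects the results.

\section{Entropy relations and bounds of the general Kerr-dS black hole}

We write $D=2n+1+\epsilon$, with $\epsilon=0$ in odd and $\epsilon=1$ in even dimensions, and set the dS radius to one. The Kerr-dS black hole with rotation parameters $a_1,\dots,a_n$ has the line element \cite{GLPP,DKKMT}
\begin{align}
\dd s^2={}&-W(1-r^2)\dd t^2+\frac{2m}{U}\Big(W\dd t-\sum_{i=1}^n\frac{a_i\nu_i^2\dd\varphi_i}{\Xi_i}\Big)^2+\frac{U\dd r^2}{X-2m}+\sum_{i=1}^n\frac{r^2+a_i^2}{\Xi_i}\nu_i^2\dd\varphi_i^2\nonumber\\
&+\sum_{i=1}^{n+\epsilon}\frac{r^2+a_i^2}{\Xi_i}\dd\nu_i^2+\frac{1}{W(1-r^2)}\Big(\sum_{i=1}^{n+\epsilon}\frac{r^2+a_i^2}{\Xi_i}\nu_i\dd\nu_i\Big)^2,
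\end{align}
where $\sum_i\nu_i^2=1$, $a_{n+1}=0$, $\Xi_i=1+a_i^2$ and
\begin{align*}
W=\sum_{i=1}^{n+\epsilon}\frac{\nu_i^2}{\Xi_i},\quad
U=r^{\epsilon}\sum_{i=1}^{n+\epsilon}\frac{\nu_i^2}{r^2+a_i^2}\prod_{j=1}^n(r^2+a_j^2),\quad
X=r^{\epsilon-2}(1-r^2)\prod_{i=1}^n(r^2+a_i^2).
\end{align*}
The horizons are the roots of $X=2m$. We use the variables
\begin{align*}
z=r^2,\qquad b_i=\frac1{\Xi_i}\in(0,1],\qquad x_i=\frac{r^2+a_i^2}{\Xi_i}=1-b_i(1-z),\qquad \mu=2m\prod_{i=1}^n b_i .
\end{align*}
The area formula of \cite{GLPP} and the horizon equation then read
\begin{align}
s\equiv\frac{S}{S_{dS}}=r^{\epsilon-1}\prod_{i=1}^n x_i,\qquad\qquad V(r)\equiv\frac{1-r^2}{r}\,s(r)=\mu .
\label{sV}
\end{align}
Hence every horizon $\alpha$ satisfies the entropy relation
\begin{align}
s_\alpha=\mu\,\frac{r_\alpha}{1-r_\alpha^2}.
\label{rel}
\end{align}
In particular, the ratio of two entropies depends only on the two radii.

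To locate the horizons, put
\begin{align*}
u_i=\frac{zb_i}{x_i}=\frac{z}{z+a_i^2},\qquad v=\frac{z}{1-z},\qquad c=1-\frac\epsilon2,
\end{align*}
so that $1/x_i=1+u_i/v$. Then
\begin{align}
h(z)\equiv\frac{\dd\ln|V|}{\dd\ln z}=\sum_{i=1}^n u_i-v-c,\qquad \frac{\dd\ln |s|}{\dd\ln z}=h+v+\frac12,
\label{h}
\end{align}
and
\begin{align}
zh'(z)=c-v^2-\sum_{i=1}^n u_i^2\qquad\text{wherever }h(z)=0 .
\label{hp}
\end{align}
On $(0,1)$ the function $h$ is strictly concave, and it tends to $-\infty$ as $z\to1$. So for $\mu>0$ there are at most three positive roots, all smaller than one.

The solution is a black hole when one of these roots, the event horizon $r_E$, has $h(z_E)\geq0$. Conversely, any choice of $(b_i,z_E)$ with $h(z_E)\geq0$ defines a black hole, with $\mu=V(r_E)$. The largest root is the cosmological horizon $r_C$. If there are three roots, counted with multiplicity, the smallest is the Cauchy horizon $r_{\rm in}$. When $h(z_E)=0$, the black hole is called cold, Nariai or ultracold according as $h'(z_E)$ is positive, negative or zero. In these cases $r_E$ coincides with $r_{\rm in}$, with $r_C$, or with both.

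In odd dimensions $V$ is even, and the negative roots are mirror images of the positive ones. In even dimensions there is exactly one negative horizon $r_N<-1$, and its entropy $s_N>1$ increases with $\mu$ at fixed spins. The radii $r_C$ and $r_N$ depend continuously on $(b_i,z_E)$. We denote
\begin{align*}
\lambda=\frac{s_E}{s_C}\in(0,1],\qquad p=D-2 .
\end{align*}

We first compare the black hole with a static one. The Schwarzschild-dS solution with horizon entropy $s$ has mass parameter
\begin{align*}
F(s)=s^{(p-1)/p}-s^{(p+1)/p}.
\end{align*}
For $0<r<1$ write $r=e^{-\tau}$ and $s(r)=e^{-p\eta(\tau)}$. Then $V=2s\sinh\tau$, $F(s)=2s\sinh\eta$ and
\begin{align*}
p\,\eta=\sum_i\ln\Big(1+\frac{u_i}{v}\Big)-(1-\epsilon)\tau,\qquad p\,\frac{\dd\eta}{\dd\tau}=2\sum_iu_i-(1-\epsilon).
\end{align*}
Since $0\leq u_i\leq1$ and $\ln(1+1/v)=2\tau$, concavity of the logarithm gives $2\tau u_i\leq\ln(1+u_i/v)\leq2\tau$. Therefore
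\begin{align}
\tau\frac{\dd\eta}{\dd\tau}\leq\eta\leq\tau,
\label{eta}
\end{align}
and $\eta<\tau$ unless all $a_i$ vanish. By Eq.~(\ref{h}), $\dd\eta/\dd\tau>0$ at the event horizon. As each $u_i$ is non-decreasing in $r$, this remains true on $[r_E,1)$. On this interval we thus have $\eta>0$, that is $s<1$, and
\begin{align}
\frac{\dd}{\dd\tau}\ln\frac{F(s)}{V}=\frac{\dd\eta}{\dd\tau}\coth\eta-\coth\tau\leq\frac{\eta\coth\eta-\tau\coth\tau}{\tau}\leq0,
\label{mono}
\end{align}
because $x\coth x$ is increasing for $x>0$. So $F(s(r))/V(r)$ is non-decreasing in $r$ on $[r_E,1)$, and its derivative is positive if the black hole rotates.

This has two consequences. At the event horizon $V'\geq0$, hence $F'(s_E)\geq0$. This is
\begin{align}
s_E\leq\Big(\frac{D-3}{D-1}\Big)^{(D-2)/2}<\frac1e ,
\label{E}
\end{align}
which proves Eq.~(\ref{conj}). Next, $V(r_E)=V(r_C)$ gives $F(s_E)\leq F(s_C)$, or
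\begin{align}
s_C\leq s_+(\lambda)\equiv\left(\frac{1-\lambda^{(p-1)/p}}{1-\lambda^{(p+1)/p}}\right)^{p/2}.
\label{upper}
\end{align}
For $\lambda=1$ we define $s_+$ by continuity, and Eq.~(\ref{upper}) reduces to Eq.~(\ref{E}). Equality in Eq.~(\ref{upper}) holds exactly for Schwarzschild-dS. In four dimensions it reads $S_E+S_C+\sqrt{S_ES_C}\leq S_{dS}$, so the relation of \cite{Visser} used in \cite{XWM} is the equality case.

The argument used only $V'(r_E)\geq0$ and $V(r_C)\geq V(r_E)>0$. Hence Eqs.~(\ref{E}) and (\ref{upper}) also hold if $m$ is replaced by a non-decreasing function of $r$, as in Kerr-Newman-dS. From here on $m$ is constant.

We now show that the values of $s_C$ at fixed $\lambda$ have no gaps. Take a black hole with ratio $\lambda$, and increase some of the $b_i$ while keeping $r_E$ fixed. The function $h$ increases pointwise, so we still have a black hole. Since $\int h\,\dd\ln z$ between the two old horizons is now non-negative, $r_C$ does not decrease. By Eq.~(\ref{rel}) the new ratio is at most $\lambda$.

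Raising $\mu$ at fixed spins moves $r_E$ outwards and $r_C$ inwards, so the ratio increases strictly and continuously to $1$. Thus, for the new spins, exactly one value of $\mu$ restores the ratio $\lambda$. By uniqueness and compactness it depends continuously on the $b_i$. Moving all $b_i$ up to $1$, we see that every value between the initial $s_C$ and $s_+(\lambda)$ occurs.

It remains to find the lower endpoint. In odd dimensions take $a_1=0$ and $a_2^2=\dots=a_n^2=a^2<n-1$. Then $V=(1-z)x_2^{n-1}$ is positive and increasing at $z=0$. As $\mu$ runs from $V(0)$ to the maximum of $V$, the ratio takes every value in $(0,1]$. The function $\ln V$ is strictly concave in $z$, and its slope at $z=0$ is $(n-1)/a^2-1$. So the set $\{V\geq V(0)\}$ shrinks to $z=0$ as $a^2\to n-1$, and $s_C\leq r_C\to0$. Altogether, the exact range in odd dimensions is
\begin{align}
s_C\in\big(0,\,s_+(\lambda)\big],\qquad s_E=\lambda s_C,\qquad 0<\lambda\leq1 .
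\label{oddrange}
\end{align}

\section{Entropy bounds of the cosmological and negative horizons in even dimensions}

In this section $D=2n+2$, so that $s=\prod_ix_i$ increases with $z$ and
\begin{align*}
h=\sum_iu_i-\frac{1+z}{2(1-z)}.
\end{align*}
We solve two problems together: to minimize $s_C$ at fixed $\lambda$, and to maximize $s_N$. We temporarily allow $b_i=0$, which corresponds to $a_i=\infty$. The optimal solutions will turn out to have all $b_i>0$.

Both problems have solutions. The condition $h(z_E)\geq0$ gives $v\leq n-\frac12$, so compactness can fail only through $z_E\to0$. The same condition forces some $u_i\geq1/(2n)$, whence $s_E\leq2nv$ and $\mu\leq2nr_E\to0$. Since $V\geq r^{2n-1}(1-r^2)$ on $(0,1)$, we get $r_C\to1$, $s_C\to1$ and $\lambda\to0$. Likewise $1\leq s_N\leq z_N^n$ and Eq.~(\ref{rel}) give $s_N\to1$. Thus neither extremum is approached in this limit.

As in \cite{XWM}, we now differentiate the entropy relation. Consider a smooth family of solutions along which a root $z_\alpha$ keeps its multiplicity, and let $G(z)=\ln|V|-\ln\mu$. Factoring out the relevant power of $z-z_\alpha$ shows that
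\begin{align*}
\delta\ln z_\alpha=-\lim_{z\to z_\alpha}\frac{\delta G}{h},\qquad \delta G=-(1-z)\sum_i\frac{\delta b_i}{x_i}-\delta\ln\mu .
\end{align*}
Inserting this in the variation of Eq.~(\ref{rel}), we find a form of the first law that covers all horizons at once:
\begin{align}
\delta\ln s_\alpha=\mathcal R(z_\alpha),\qquad
\mathcal R(z)=\frac1{h(z)}\sum_{i=1}^n\frac{zb_i\,\delta\ln\mu+\frac12(1+z)\,\delta b_i}{x_i(z)} .
\label{R}
\end{align}
At a multiple root, $\mathcal R$ has a removable singularity. We use this formula in four steps, with the spins ordered so that $b_1\geq\dots\geq b_n$.

\paragraph{Step 1: the optimal black holes are cold or ultracold.}
If only $b_1$ and $\mu$ vary, then
\begin{align*}
\mathcal R=\frac{1+z}{2x_1h}\big(\delta b_1+\Psi(z)\,\delta\ln\mu\big),\qquad \Psi(z)=\frac{2z}{1+z}\sum_ib_i\frac{x_1}{x_i}.
\end{align*}
Since $(x_1/x_i)'=(b_1-b_i)/x_i^2\geq0$, both $\Psi$ and $\Psi'$ are positive for $z>0$.

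Suppose that $h(z_E)>0$, so that $h(z_C)<0$. The map $(b_1,\mu)\mapsto(s_E,s_C)$ is locally invertible, because $\Psi(z_E)\neq\Psi(z_C)$. The variation with $\delta\ln s_E=\delta\ln s_C=-1$ satisfies
\begin{align*}
\delta b_1+\Psi(z_E)\,\delta\ln\mu<0<\delta b_1+\Psi(z_C)\,\delta\ln\mu .
\end{align*}
Hence $\delta\mu>0$ and $\delta b_1<0$, so it is allowed even if $b_1=1$. It lowers $s_C$ at fixed $\lambda$. A minimizer with $\lambda<1$ is therefore cold.

Next take a Nariai solution, and lower $b_1$ while keeping the double root. Then $\delta b_1=-\Psi(z_E)\,\delta\ln\mu$, so $\delta\mu>0$ and
\begin{align*}
\mathcal R=\frac{1+z}{2x_1h}\big(\Psi(z)-\Psi(z_E)\big)\,\delta\ln\mu .
\end{align*}
This is negative at $z_E$, where $h'<0$. It is positive at $z_N>1$, where $h>0$. So a minimizer with $\lambda=1$ is ultracold. A maximizer of $s_N$ has $\lambda=1$, because $s_N$ increases with $\mu$, and so it is ultracold as well.

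In every case Eq.~(\ref{hp}) gives $\sum_iu_i^2\leq\frac12$ at $z_E$. Thus all $b_i<1$.

\paragraph{Step 2: all spins but one are equal.}
Here we use a smoothing argument of the kind familiar from symmetric inequalities \cite{Cirtoaje}. In this step $u_i$ and $v$ are evaluated at $z_E$, which is kept fixed, and the $u_i$ serve as coordinates in place of the $b_i$. Let $z_\alpha$ be $z_C$ in the first problem and $z_N$ in the second, and put $L=z_\alpha/z_E-1$. Then
\begin{align}
\frac1{s_E}=\prod_i\Big(1+\frac{u_i}v\Big),\qquad \frac{s(z_\alpha)}{s_E}=\prod_i(1+Lu_i),\qquad Lv=\frac{z_\alpha-z_E}{1-z_E}.
\label{L}
\end{align}

Suppose that $n\geq3$ and $u_1\geq u_2>u_n$. For small $\theta>0$, replace these three numbers by the roots of
\begin{align*}
(T-u_1)(T-u_2)(T-u_n)-\theta(1+LT).
\end{align*}
The cubic is lowered on $T\geq0$. Its smallest root moves to the right, and a double root $u_1=u_2$, being a local minimum, splits into two real roots. So the new roots are real and lie in $[0,1)$.

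The elementary symmetric functions of the three numbers change by $(0,-L\theta,\theta)$. Hence $\sum_iu_i$ and $\prod_i(1+Lu_i)$ are unchanged. This means that $h(z_E)=0$ still holds, that $z_\alpha$ is still a horizon, and that $s_\alpha/s_E$ is unchanged. If $L=0$, then $\sum_iu_i^2$ is unchanged too, and the solution stays ultracold.

On the other hand, $(v+u_1)(v+u_2)(v+u_n)$ changes by $\theta(1-Lv)$. For the cosmological horizon $Lv<1$, so $s_E$ and $s_C$ decrease by a common factor. For the negative horizon $Lv>1$, so $s_N$ increases. Both conclusions contradict optimality. Therefore an optimal solution has $b_2=\dots=b_n$.

\paragraph{Step 3: the minimizers with $\lambda<1$.}
Either all spins are equal, or $n\geq2$ and $b_1>b_2=\dots=b_n\geq0$. Consider a cold or ultracold solution of the second kind. The function $(1-z)x_1x_2h$ is a polynomial of degree at most three, equal to $-1$ at $z=1$. Two of its roots are $z_E$ and the position $z_M$ of the local maximum of $V$, with $z_M=z_E$ in the ultracold case. Thus
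\begin{align}
(1-z)x_1x_2h=-\frac{(z-z_E)(z-z_M)}{(1-z_E)(1-z_M)}\,x_*,\qquad x_*=1-\kappa(1-z),
\label{factor}
\end{align}
for some constant $\kappa$. If $b_2>0$, then $h$ has poles with negative residues at $-a_2^2$ and $-a_1^2$. It has a zero between them, so $0<\kappa<1$. If $b_2=0$, the polynomial is quadratic and $\kappa=0$. In both cases $x_*>0$ for $z>0$.

For variations that keep $b_2=\dots=b_n$ and preserve the multiple root, $x_1x_2h\mathcal R$ is a polynomial of degree at most two that vanishes at $z_E$. By Eq.~(\ref{R}), its value at $z=-1$ equals that of $x_1x_2h\,\delta\ln\mu$. Consequently
\begin{align}
\mathcal R(z)=\frac{(1-z)\,\omega(z)}{(z-z_M)\,x_*},\qquad \omega(-1)=-\frac12(1+z_M)(1-2\kappa)\,\delta\ln\mu,
\label{omega}
\end{align}
where $\omega$ is a polynomial of degree at most one.

Now let $\lambda<1$. The nearby cold solutions are smoothly parametrized by $(b_1,b_2)$. If $\kappa\neq\frac12$, the map $(b_1,b_2)\mapsto(s_E,s_C)$ is locally invertible. Indeed, $\delta s_E=\delta s_C=0$ forces $\omega\equiv0$, and then $\delta\mu=0$ by Eq.~(\ref{omega}). Eq.~(\ref{R}) gives $\delta b_1/x_1+(n-1)\delta b_2/x_2\equiv0$, so $\delta b_1=\delta b_2=0$.

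Hence, if $\kappa\neq\frac12$, there is a variation with $\mathcal R(z_E)=\mathcal R(z_C)=-1$. It is clearly allowed when $b_2>0$. When $b_2=0$, we note that $z_E<z_M<z_C$ implies $\omega(z_E)>0>\omega(z_C)$, so $\omega'<0$. For large $z$, Eq.~(\ref{omega}) gives $\mathcal R\simeq-\omega'z$, while Eq.~(\ref{R}) gives $\mathcal R\simeq\frac13(n-1)z\,\delta b_2$. Thus $\delta b_2>0$, and the variation is again allowed.

It follows that a minimizer with unequal spins has $\kappa=\frac12$, and in particular $b_2>0$. By Eq.~(\ref{factor}), this says that $x_1x_2h$ vanishes at $z=-1$, which is $a_2^2+(n-1)a_1^2=n$. So every minimizer with $\lambda<1$ is a cold black hole in one of the two families
\begin{align}
&a_1^2=\dots=a_n^2,\label{fameq}\\
&a_2^2=\dots=a_n^2=n-(n-1)a_1^2,\qquad 0<a_1^2<1,\quad n\geq2 .\label{famun}
\end{align}

\paragraph{Step 4: the ultracold solutions.}
For $n=1$ the ultracold solution is unique. For $n\geq2$, Step 2 leaves the solutions with $u=u_1\geq w=u_2=\dots=u_n\geq0$ and
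\begin{align}
u+(n-1)w=v+\frac12,\qquad u^2+(n-1)w^2=\frac12-v^2 .
\label{arc}
\end{align}
For each $v$ there is at most one such pair $(u,w)$. The solutions form an arc, which starts at $w=0$, $v=(\sqrt3-1)/4$ and ends at $u=w$. Both $v$ and $w$ increase along it, since $(u+v)\,\dd v=(n-1)(u-w)\,\dd w$.

Let $s$ be the entropy of the triple horizon. For each $i$ we have
\begin{align*}
\frac1{u_i+v}=\frac{u+w+v-u_i}{(u+v)(w+v)}.
\end{align*}
Using this with Eq.~(\ref{arc}) and its derivative, we get
\begin{align}
\frac{\dd\ln s}{\dd v}=\sum_i\frac{u_i/v-\dd u_i/\dd v}{u_i+v}=\frac{u+w+v-1}{2v(u+v)(w+v)} .
\label{ds}
\end{align}
The numerator is negative at $w=0$. It vanishes when $u=\frac34-\frac n2w$, $v=\frac14+\frac{n-2}2w$ and
\begin{align*}
4n^2w^2-4(n+1)w+1=0,\qquad\text{i.e.}\qquad w=\frac1{(k\pm1)^2},\quad k=\sqrt{D-1}.
\end{align*}
These are two transversal intersections of a line with the ellipse (\ref{arc}), so the sign changes at each. The root $w=(k+1)^{-2}$ always lies inside the arc. The other root has $u=(k-2)/(2k-2)$, and lies inside the arc only if $k>3$. Thus $s$ decreases up to the first root and then increases. If $D>10$, it decreases again from the second root to the endpoint $u=w$.

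Along the arc the triple root is preserved, so $\omega$ in Eq.~(\ref{omega}) vanishes at $z_M$. Then $\mathcal R$ is a constant multiple of $(1-z)/x_*$. Since $z_E<1<z_N$, the entropy $s_N$ increases exactly when $s$ decreases. So both problems have the same two candidates.

The first candidate is
\begin{align}
u=\frac{k+2}{2(k+1)},\quad w=\frac1{(k+1)^2},\quad v=\frac{(k+2)(k-1)}{2(k+1)^2},\quad
s_{\rm un}=\frac{k-1}{2k}\left(\frac{(k+2)(k-1)}{k(k+1)}\right)^{n-1}.
\label{un}
\end{align}
It has $a_1^2=(k-1)/(3k+5)$ and $a_2^2=(k+2)^2a_1^2$, so it belongs to the family (\ref{famun}). The second candidate has equal spins:
\begin{align}
u_i=\frac{2v+1}{2n},\quad v=\frac{\sqrt{n(2n+1)}-1}{2(n+1)},\quad
s_{\rm eq}=\left(\frac{2n-1}{2n+1+\sqrt{2+1/n}}\right)^{n}.
\label{eq}
\end{align}
For $n=1$ the two expressions for the entropy agree. By Eqs.~(\ref{rel}) and (\ref{L}), the negative horizon of either candidate is given by
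\begin{align}
s_N=s\prod_i(1+Lu_i),\qquad (Lv-1)\prod_i(1+Lu_i)=\sqrt{1+L},\qquad Lv>1 .
\label{sN}
\end{align}
We call the larger of these two values $s_N^{\max}$.

We can now collect the results. Let $s_-(\lambda)$ be the smallest value of $s_C$ among the cold or ultracold black holes of ratio $\lambda$ in the families (\ref{fameq}) and (\ref{famun}). In the variables at $z_E$, these black holes obey $\sum_iu_i=v+\frac12$, together with $u_1=\dots=u_n$ or $u_1u_2=v/(2n)$ respectively. Steps 1--4 and the absence of gaps shown in Section 2 give the exact range in even dimensions,
\begin{align}
s_C\in\big[s_-(\lambda),\,s_+(\lambda)\big],\qquad s_E=\lambda s_C,\qquad 0<\lambda\leq1 .
\label{evenrange}
\end{align}
At fixed spins $s_C$ is smallest when $\lambda=1$. Hence the optimal entropy bounds of the cosmological horizon and the negative horizon are
\begin{align}
s_C\in\big[\min(s_{\rm un},s_{\rm eq}),\,1\big),\qquad s_N\in\big(1,\,s_N^{\max}\big].
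\label{CN}
\end{align}
Every value in these intervals occurs, because the optimal solutions are connected to the Schwarzschild-dS family.

For $D=6,8,10$ both extrema are attained only at the unequal spins (\ref{un}). As $D\to\infty$ we have $s_{\rm un}\to1/(2e)$ and $s_{\rm eq}\to e^{-1-1/\sqrt2}<1/(2e)$. So in all sufficiently high dimensions the minimum of $s_C$ has equal spins instead.

For example, in four dimensions Eq.~(\ref{sN}) is solved by $L=8$, and
\begin{align*}
s_C\geq\frac{3-\sqrt3}6,\qquad s_N\leq\frac{1+\sqrt3}2\qquad(D=4).
\end{align*}
In six dimensions the optimal black hole has $a_{1,2}^2=1\mp2/\sqrt5$. With $r=\xi/\sqrt5$ its horizon equation is $(\xi-1)^3(\xi^3+3\xi^2+11\xi+25)=0$. If $\xi_0$ is the real root of the cubic factor, then
\begin{align*}
s_C\geq\frac15,\qquad s_N\leq\frac{4\xi_0}{5(5-\xi_0^2)}\approx1.392\qquad(D=6).
\end{align*}

\section{Entropy bound of the Cauchy horizon}

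We return to general $D$ and suppose that a Cauchy horizon exists. Then there is a radius $r_m\in[r_{\rm in},r_E]$ at which $h=0$ and $h'\geq0$. We first bound $s(r_m)$.

At $r_m$ put $q=1/v$ and $y_i=u_i/v$, and let $\sigma_j$ be the elementary symmetric functions of the $y_i$. Eqs.~(\ref{h}) and (\ref{hp}) become
\begin{align*}
\sigma_1=1+cq,\qquad \sum_iy_i^2\leq P\equiv cq^2-1 ,
\end{align*}
and the entropy is given by
\begin{align*}
\frac1{s(r_m)}=\frac{\Pi}{(1+q)^{(1-\epsilon)/2}},\qquad \Pi=\prod_i(1+y_i)\geq1+\sigma_1+\sigma_2+\sigma_3 .
\end{align*}
All $\sigma_j$ are non-negative. Newton's identities and the inequality $\sigma_1\sum_i y_i^3\geq(\sum_i y_i^2)^2$ give
\begin{align}
\sigma_2\geq\frac{\sigma_1^2-P}2,\qquad\qquad \sigma_3\geq\frac{(\sigma_1^2-P)(\sigma_1^2-2P)}{6\sigma_1}\quad\text{if }2P\leq\sigma_1^2 .
\label{sig}
\end{align}

In even dimensions $c=\frac12$ and $q\geq\sqrt2$. We show that $\Pi\geq3+\sqrt3$ by considering three ranges.
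\begin{itemize}
\item For $q\geq2+2\sqrt3$, we have $\Pi\geq1+\sigma_1=2+q/2\geq3+\sqrt3$.
\item For $\frac{13}5\leq q\leq2+2\sqrt3$, Eq.~(\ref{sig}) gives $\Pi\geq3+q-q^2/8$. This function is concave and is at least $3+\sqrt3$ at both endpoints.
\item For $\sqrt2\leq q\leq\frac{13}5$, we have $\sigma_1^2-2P=3+q-\frac34q^2>0$ and
\begin{align*}
\frac{\sigma_1^2-P}{6\sigma_1}=\frac{2+q-q^2/4}{6+3q}\geq\frac15 .
\end{align*}
Hence $\Pi\geq\frac{18}5+\frac65q-\frac{11}{40}q^2$. This is again concave, and exceeds $3+\sqrt3$ at both endpoints.
\end{itemize}
Since $s$ increases with $r$, we obtain $s_{\rm in}\leq s(r_m)\leq(3-\sqrt3)/6$.

In odd dimensions $c=1$ and $q\geq1$. We show that $\Pi\geq\frac92\sqrt{1+q}$.
\begin{itemize}
\item For $q\geq3$, Eq.~(\ref{sig}) gives $\Pi\geq3+2q$. The quotient $(3+2q)/\sqrt{1+q}$ is increasing and equals $\frac92$ at $q=3$.
\item For $\frac{13}8\leq q\leq3$, Eq.~(\ref{sig}) gives
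\begin{align*}
\Pi\geq4+\frac83q-\frac13q^2=9+\frac98(q-3)+\frac13(3-q)\Big(q-\frac{13}8\Big).
\end{align*}
The last term is non-negative, and the rest is the tangent at $q=3$ to the concave function $\frac92\sqrt{1+q}$.
\item For $q\leq\frac{13}8$, we use $\ln(1+y)\geq2y/(2+y)$ and the Cauchy-Schwarz inequality. They give $\ln\Pi\geq2\sigma_1^2/(2\sigma_1+P)=2$, and $e^2>\frac92\sqrt{21/8}$.
\end{itemize}
Thus $s(r_m)\leq\frac29$.

In odd dimensions $s(r)$ need not be monotonic, so one more argument is required. We have $\dd\ln s/\dd\ln z=\sum_iu_i-\frac12$, which is non-decreasing in $z$. If it is non-negative at $z_{\rm in}$, then $s_{\rm in}\leq s(r_m)$ and we are done. Otherwise $\sum_iu_i(z_{\rm in})<\frac12$, and $\rho=z_E/z_{\rm in}>1$. Each $u_i/z$ decreases with $z$, so $h<z/(2z_{\rm in})-1$ for $z\geq z_{\rm in}$. Therefore
\begin{align*}
0=\int_{z_{\rm in}}^{z_E}h\,\dd\ln z<\frac{\rho-1}2-\ln\rho .
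\end{align*}
The right-hand side is convex in $\rho$, vanishes at $\rho=1$ and is negative at $\rho=3$. So $\rho>3$, and Eqs.~(\ref{rel}) and (\ref{E}) give
\begin{align*}
s_{\rm in}<\frac{s_E}{\sqrt3}<\frac1{e\sqrt3}<\frac29 .
\end{align*}

Altogether, the Cauchy horizon obeys
\begin{align}
s_{\rm in}\leq\frac{3-\sqrt3}6\quad(D\text{ even}),\qquad\qquad s_{\rm in}\leq\frac29\quad(D\text{ odd}).
\label{Cauchy}
\end{align}
These constants are optimal in every dimension. They are attained by the ultracold solutions with $a_1=2-\sqrt3$ in $D=4$ and $a_1^2=a_2^2=\frac18$ in $D=5$. In higher dimensions, keep these spins and make the remaining ones large. The additional $u_i$ are small and positive, so $h$ has a small positive maximum and a cold black hole exists. As the additional spins tend to infinity, its radius tends to the ultracold one and the additional factors $x_i$ tend to $1$. Its entropy therefore approaches the bound.

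\section{Conclusions}

We have determined the entropy bounds of all real horizons of the Kerr-dS black hole, for arbitrary dimension and rotation. The joint range of the event and cosmological entropies is given exactly by Eqs.~(\ref{oddrange}) and (\ref{evenrange}). The bounds for the individual horizons, in units of $S_{dS}$, are listed below, and none of the endpoints can be improved.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
horizon & odd $D$ & even $D$\\ \hline
Cauchy & $\big(0,\frac29\big]$ & $\big(0,\frac{3-\sqrt3}6\big]$\\
event & $\big(0,(\frac{D-3}{D-1})^{(D-2)/2}\big]$ & $\big(0,(\frac{D-3}{D-1})^{(D-2)/2}\big]$\\
cosmological & $(0,1)$ & $\big[\min(s_{\rm un},s_{\rm eq}),1\big)$\\
negative & mirror images of the above & $\big(1,s_N^{\max}\big]$
\end{tabular}
\end{center}
The largest event horizon is always static. The smallest cosmological horizon and the largest negative horizon in even dimensions are ultracold, and in $D=6,8,10$ they have unequal spins. A study restricted to equal angular momenta would therefore miss these bounds.

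Our proofs concern the Kerr-dS family, and they do not settle the conjecture (\ref{conj}) for other solutions. For future work, it would be natural to apply the variation formula (\ref{R}) and its analogues to charged rotating black holes in higher dimensions. One may also ask whether the two-horizon inequality (\ref{upper}) holds for every stationary black hole with a positive cosmological constant.

\end{document}
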